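\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Zp{\Z_p}
\def\Qp{\Q_p}
\def\Fp{\F_p}
\def\bmu{\boldsymbol{\mu}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fL{\mathfrak{L}}
\def\m{\mathfrak{m}}
\def\fM{\mathfrak{M}}
\def\Kt{\tilde{K}}
\def\Ch{\hat{C}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Cl{\mathrm{Cl}}
\def\inv{\mathrm{inv}}
\def\rec{\mathrm{rec}}
\def\ord{\mathrm{ord}}
\def\Fr{\mathrm{Fr}}
\def\too{\longrightarrow}
\def\pair#1#2{\langle#1,#2\rangle}

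\title[Principalizing ideals with a root of unity of prime order]
{Principalizing ideals with a root of unity\\ of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gras conjectured that the $p$-class group of a totally real number field $K$ capitulates in $K(\bmu_\ell)$ for infinitely many primes $\ell$. We prove this for fields of degree $n \ge 3$ with Galois group $S_n$. There is no further hypothesis when $p \nmid n$. When $p \mid n$ we impose a condition on ramification and exclude $(n,p) = (4,2)$.

The method treats several primes $p$ at once, including $p = 2$, and does not need $K$ to be real. For example, if $K$ is any number field of degree at least $7$ with squarefree discriminant, then for a positive proportion of primes $\ell$ every ideal of $K$ becomes principal in $K(\bmu_\ell)$.
\end{abstract}

\maketitle

\section*{Introduction}

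Let $K$ be a number field, let $p$ be a prime, and let $\Cl_p(K)$ be the $p$-part of the ideal class group of $K$. An ideal class {\em capitulates} in an extension of $K$ if its ideals become principal there.

If $K$ is totally real, then every ideal class capitulates in $K(\bmu_f)$ for some $f$. This is known from work of Gras \cite{G1} and Kurihara \cite{Ku}, with generalizations by Bosca \cite{Bo} and Jaulent \cite{Jau}. Those constructions build $f$ out of many auxiliary primes. Gras later conjectured that one prime is enough (\cite{G3} Conjecture 1.2; see also \cite{G2} Conjecture 4.1):

\begin{quote}
{\em If $K$ is totally real, then $\Cl_p(K)$ capitulates in $K(\bmu_\ell)$ for infinitely many primes $\ell$.}
\end{quote}

In \cite{G4} \S1.2 he predicted further that, for infinitely many $\ell$, the $p$-class numbers of two consecutive layers of the $p$-part of $K(\bmu_\ell)/K$ are equal. The papers \cite{G2,G3,G4} give sufficient conditions in terms of the class groups of these layers, along with extensive computations. The difficulty is to show that suitable primes $\ell$ exist, and in \cite{G5} a proof is described as apparently out of reach.

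In this paper we prove both predictions for fields whose Galois group is as large as possible, under a hypothesis that is vacuous unless $p$ divides the degree.

\begin{introthm}
\label{thma}
Suppose that $K$ is totally real of degree $n \ge 3$, and that its normal closure has Galois group $S_n$. Let $p$ be a prime. If $p \mid n$, assume that $n \ne 4$ and that above every rational prime there is a prime of $K$ with ramification index prime to $p$. Then for a positive proportion of primes $\ell$, the group $\Cl_p(K)$ capitulates in $K(\bmu_\ell)$, and two consecutive layers of the $p$-part of $K(\bmu_\ell)/K$ have the same $p$-class number.
\end{introthm}

There is no restriction on the rank or the exponent of $\Cl_p(K)$, and $p$ may divide the order of the Galois group. Our main results (Theorems \ref{main1} and \ref{main2}) also allow complex places and finitely many $p$ at once. They have the following consequence for the full class group.

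\begin{introthm}
\label{thmb}
Suppose that $K$ has squarefree discriminant, and that either $[K:\Q] \ge 7$, or $K$ is totally real of degree $3$, $5$ or $6$. Then for a positive proportion of primes $\ell$, every ideal of $K$ becomes principal in $K(\bmu_\ell)$.
\end{introthm}

We know of no published proof of either statement. The pairing that we use is a relative of the R\'edei symbol. The idea of controlling such symbols by Frobenius elements in a ``governing field'' is well established; see Stevenhagen \cite{St}, Smith \cite{Sm}, and, for the connection with Cassels--Tate pairings, Morgan and Smith \cite{MS}.

\subsection*{Outline of the proofs}
Suppose for simplicity that $\ell$ is inert in $K$. Let $L/K$ be a cyclic extension of large $p$-power degree obtained from a real subfield of $\Q(\bmu_\ell)$, and view $X = \Cl_p(L)$ as a module over $\Zp[[T]]$, with $1+T$ acting as a generator of $\Gal(L/K)$. Capitulation follows if the order of $X$ is bounded independently of $\ell$ and $[L:K]$.

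We have $X/TX \cong \Cl_p(K)$. The relations of $X$ modulo $(pT,T^2)$ are constrained by a bilinear form $B_\ell$, which we define in \S\ref{pairing} as a sum of local invariants. We have no control over the higher order terms. In \S\ref{sep} we therefore isolate a property of $B_\ell$, called {\em separating}, and in \S\ref{bound} we show that it bounds $X$ whatever those terms may be.

In \S\ref{compute} we express $B_\ell$ in terms of a Frobenius element of $\ell$, and vary it by multiplying that element by commutators. For odd $p$ every bilinear form occurs. For $p = 2$ the two arguments of $B_\ell$ range over subspaces of the same group $H^1(K,\F_2)$, and on their intersection we can only add alternating forms. Appendix \ref{app} shows that this is still enough, provided that two independent units are available.

These results are combined in \S\ref{mainsec}, and Theorems \ref{thma} and \ref{thmb} are deduced in \S\ref{special}.

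\subsection*{What remains open}
We do not prove Gras's conjecture for all totally real fields. The hypotheses on the Galois group and on ramification are used to prove Proposition \ref{indep}, and without them we cannot vary $B_\ell$ freely. In particular our arguments do not treat the $2$-class groups of quadratic or quartic fields.

\subsection*{Notation}
Number fields are subfields of a fixed $\bar\Q$, and $G_K := \Gal(\bar\Q/K)$. Class groups are taken in the ordinary (wide) sense. We write $\bmu_p$ additively, put $M(1) := M \otimes \bmu_p$ for an $\Fp[G_\Q]$-module $M$, and identify $\Fp$ with $\frac1p\Z/\Z$. For a place $w$ of $K$, the invariant map and the reciprocity map are related by
$$
\inv_w(g \cup v) = g(\rec_w v)
$$
for a character $g$ of $G_{K_w}$ and (the Kummer class of) $v \in K_w^\times$; see \cite{Se} Chapter XIV. A statement holds for a {\em positive proportion} of primes if it holds on a set of primes of positive density.

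\section{Separating forms}
\label{sep}

\begin{defn}
\label{fp}
A {\em filtered pair} consists of two finite-dimensional $\Fp$-vector spaces with filtrations
$$
D = D^1 \supset D^2 \supset \cdots, \qquad V = V^1 \supset V^2 \supset \cdots,
$$
where $D^s = 0$ for large $s$, together with bilinear pairings $\pair{\;}{\;}_s : D^s \times V^s \to \Fp$. We require that $\pair{\;}{\;}_s$ have left kernel exactly $D^{s+1}$, and vanish on $D^s \times V^{s+1}$. The {\em excess} of the pair is $e := \dim \bigcap_s V^s$.
\end{defn}

Since $D^s/D^{s+1}$ injects into the dual of $V^s/V^{s+1}$, for every $s$ we have
\begin{equation}
\label{excess}
\dim V^s \ge \dim D^s + e.
\end{equation}

\begin{defn}
Suppose $B : D \times V \to \Fp$ is bilinear. A {\em null vector} of $B$ of level $s \ge 1$ is a nonzero $\eta \in D^s \otimes \bar\F_p$ such that, for some $\lambda \in \bar\F_p$,
$$
B(\eta,v) = \lambda\pair{\eta}{v}_s \quad\text{for every $v \in V^s$}.
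$$
We say that $B$ is {\em separating} if it has no null vector of any level.
\end{defn}

This is a filtered version of the controllability test of Hautus \cite{H}. A nonzero multiple of a separating form is separating.

\begin{prop}
\label{linalg}
Let $(D,V)$ be a filtered pair of excess $e$.
\begin{enumerate}
\item[(i)] If $e \ge 1$, then there is a separating form.
\item[(ii)] Suppose that $p = 2$, that $e \ge 2$, and that $D$ and $V$ are subspaces of a common vector space. Let $B_0$ be a bilinear form on $D \times V$ that is symmetric on $D \cap V$. Then there is a separating form $B$ such that $B - B_0$ is alternating on $D \cap V$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app}.

\section{Ideal classes and virtual units}
\label{classes}

From now on $K$ is a number field of degree $n \ge 3$ whose normal closure $\Kt$ has Galois group $S_n$. Let $\rho$ be the rank of the unit group of $K$, and put
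$$
r := 1 \ \text{ if $n$ is odd}, \qquad r := 2 \ \text{ if $n$ is even}.
$$

\begin{defn}
\label{adm}
A prime $p$ is {\em admissible} if
\begin{enumerate}
\item[(a)] above every rational prime there is a prime of $K$ with ramification index prime to $p$,
\item[(b)] when $p$ is odd, $\bmu_p \not\subset \Kt$ and $\rho \ge r$,
\item[(c)] when $p = 2$, $n \ne 4$ and $\rho \ge r+1$.
\end{enumerate}
\end{defn}

Let $p$ be admissible, and write $C := \Cl_p(K)$. By class field theory $\Ch := \Hom(C,\Fp)$ is the subgroup of $H^1(K,\Fp)$ of characters that are unramified everywhere and trivial at the infinite places. Let
$$
\Sel \subset K^\times/(K^\times)^p = H^1(K,\bmu_p)
$$
be the group of virtual units, that is, of classes all of whose valuations are divisible by $p$. It is finite.

\begin{lem}
\label{nogenus}
No nonzero element of $\Ch$ is restricted from $H^1(\Q,\Fp)$. The only elements of $\Sel$ restricted from $H^1(\Q,\bmu_p)$ are the classes of $\pm1$.
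\end{lem}

\begin{proof}
A nonzero element of $H^1(\Q,\Fp)$ ramifies at some prime $q$. A rational number that is not $\pm1$ times a $p$-th power has valuation prime to $p$ at some $q$. Both properties persist at a prime of $K$ above $q$ whose ramification index is prime to $p$.
\end{proof}

If $p$ is odd, put $\Sigma := \Sel$. If $p = 2$, then Kummer theory gives $\Ch \subset \Sel$. The class of $-1$ is nonzero because $K$ has no quadratic subfield, and it is not in $\Ch$ by Lemma \ref{nogenus}. In this case we fix a complement $\Sigma$ to the class of $-1$ in $\Sel$, with $\Ch \subset \Sigma$. In both cases the classes of units that lie in $\Sigma$ form a subspace of dimension $\rho$. Fix a unit $u_p$ whose class is a nonzero element of $\Sigma$.

\begin{defn}
\label{filt}
For $s \ge 1$ let $\Ch^s$ be the group of $c \in \Ch$ that vanish on $C[p^{s-1}]$. Let $\Sigma^s$ be the group of classes in $\Sigma$ having a representative $v$ with $(v) = \fa^{p^s}$ for some fractional ideal $\fa$. For such $c$ and $v$ define
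$$
\pair{c}{v}_s := c(\fa).
$$
\end{defn}

Changing the representative $v$ changes the class of $\fa$ by an element of $C[p^{s-1}]$, so this is a well defined bilinear pairing. It vanishes on $\Ch^s \times \Sigma^{s+1}$.

\section{The form attached to an auxiliary prime}
\label{pairing}

Fix a finite set $\cP$ of admissible primes. Fix also a finite set $S$ of rational primes, containing $\cP$ and the primes ramified in $K$, such that the primes of $K$ above $S$ generate the class group. Let $G_{K,S}$ be the Galois group of the maximal extension of $K$ unramified outside $S$ and $\infty$.

\begin{defn}
\label{prep}
A prime $\ell \notin S$ is {\em prepared} if $K$ has exactly $r$ primes $\fl_1,\ldots,\fl_r$ above $\ell$, and for every $p \in \cP$:
\begin{enumerate}
\item[(a)] $\ell \equiv 1 \pmod{2p}$, and every $q \in S$ is a $p$-th power modulo $\ell$,
\item[(b)] if $r = 2$, then $\fl_1$ has degree one and $u_p$ is not a $p$-th power modulo $\fl_1$.
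\end{enumerate}
\end{defn}

Suppose $\ell$ is prepared, and fix $p \in \cP$; we usually omit $p$ from the notation. Fix a character $\chi : G_\Q \to \Fp$ of order $p$ and conductor $\ell$. By (a), $\chi$ is trivial on the decomposition groups at $S$ and $\infty$.

Let $D_\ell$ be the group of $c \in \Ch$ with $c(\fl_i) = 0$ for every $i$. If $r = 1$ let $V_\ell := \Sigma$. If $r = 2$ let $V_\ell$ be the group of classes in $\Sigma$ that are $p$-th powers in $K_{\fl_1}$, so that $\Sigma = V_\ell \oplus \Fp u_p$. Give $D_\ell$ and $V_\ell$ the filtrations and pairings induced from Definition \ref{filt}.

\begin{lem}
\label{ispair}
Every element of $C[p^s]$ is the class of an ideal $\fa$, supported above $S$, such that $\fa^{p^s} = (v)$ with $v \in V_\ell$. Moreover $(D_\ell,V_\ell)$ is a filtered pair, of excess at least $1$ if $p$ is odd and at least $2$ if $p = 2$.
\end{lem}

\begin{proof}
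Choose $\fa$ supported above $S$ in the given class. Any generator of $\fa^{p^s}$ can be moved into $V_\ell$ by multiplying by $\pm1$ and a power of $u_p$. This proves the first assertion, and shows that the left kernel of $\pair{\;}{\;}_s$ is $D_\ell^{s+1}$. The classes of units in $V_\ell$ lie in every $V_\ell^s$, so the excess is at least $\rho-r+1$.
\end{proof}

By the choice of $S$, every $v \in \Sigma$ is represented by an $S$-unit, and hence by a cocycle on $G_{K,S}$, which we also call $v$. If $c \in \Ch$, then $c \cup v$ is trivial at every place of $K$. The $S$-class group is trivial, so $H^2(G_{K,S},\bmu_p)$ injects into the Brauer group of $K$ (\cite{NSW} \S8.3). Hence there is a continuous cochain
\begin{equation}
\label{Fdef}
F_{c,v} : G_{K,S} \too \bmu_p \quad\text{with}\quad dF_{c,v} = c \cup v.
\end{equation}
If $c \in D_\ell$, then $c$ vanishes on the decomposition groups above $\ell$, so $F_{c,v}$ restricts to an unramified cocycle on each of them.

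\begin{defn}
For $c \in D_\ell$ and $v \in V_\ell$ define
$$
B_\ell(c,v) := \sum_{i=1}^r \inv_{\fl_i}(\chi \cup F_{c,v}) \in \Fp.
$$
\end{defn}

\begin{lem}
\label{symm}
The value $B_\ell(c,v)$ is independent of the choices of cocycle and cochain, and $B_\ell$ is bilinear. If $p = 2$, then $B_\ell$ is symmetric on $D_\ell \cap V_\ell$.
\end{lem}

\begin{proof}
Two choices of $F_{c,v}$ differ by a cocycle $\alpha$ on $G_{K,S}$. The class $\chi \cup \alpha$ is trivial above $S$ and $\infty$, and is unramified at the other places not dividing $\ell$. By the reciprocity law its invariants above $\ell$ sum to zero. If the cocycle $v$ is changed by the coboundary of $\zeta \in \bmu_p$, we can change $F_{c,v}$ by $-c \cup \zeta$, which vanishes on the decomposition groups above $\ell$. This proves independence of the choices, and bilinearity follows.

Suppose $p = 2$ and $c, c' \in D_\ell \cap V_\ell$. The pointwise product $cc'$ has coboundary $c \cup c' + c' \cup c$, so we may take $F_{c',c} = F_{c,c'} + cc'$. Since $cc'$ vanishes on the decomposition groups above $\ell$, we get $B_\ell(c',c) = B_\ell(c,c')$.
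\end{proof}

\section{Bounding the class groups}
\label{bound}

Keep the prime $p \in \cP$ and the prepared prime $\ell$. Let $k \ne \Q$ be a real subfield of $\Q(\bmu_\ell)$ of $p$-power degree, and put
$$
L := Kk, \qquad \Delta := \Gal(L/K), \qquad X := \Cl_p(L).
$$
The extension $L/K$ is totally ramified at the $\fl_i$, and unramified at all other places, including the infinite ones. Choose a generator $\sigma$ of $\Delta$ with $\chi(\sigma) = 1$, and let $\Lambda := \Zp[[T]]$ act on $X$ by $T = \sigma-1$.

\begin{lem}
\label{control}
The norm induces an isomorphism $X/TX \cong C$.
\end{lem}

\begin{proof}
The norm is surjective because $L/K$ is totally ramified. If $E$ is the unit group of $K$, Chevalley's ambiguous class number formula \cite{Ch} gives
$$
|X/TX| = |X^\Delta| = |C| \cdot \frac{|\Delta|^{r-1}}{[E : E \cap N_{L/K}L^\times]}.
$$
If $r = 2$, then Definition \ref{prep}(b) shows that the norm residue symbol of $u_p$ at $\fl_1$ generates $\Delta$, so the denominator is at least $|\Delta|$. Thus $|X/TX| \le |C|$ in both cases.
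\end{proof}

\begin{prop}
\label{noquot}
Suppose $B_\ell$ is separating. Let $R$ be a discrete valuation ring with maximal ideal $\m$ and finite residue field, and let $\Lambda \to R$ be a local homomorphism sending $T$ to a nonzero element $\tau$. Put $\bar R := R/\tau\m$. Then every $\Lambda$-homomorphism $\varphi : X \to \bar R$ has image in $\m\bar R$.
\end{prop}

\begin{proof}
Suppose not. We will construct a null vector of $B_\ell$.

Let $H_L$ be the Hilbert $p$-class field of $L$, and let $I \subset \Gal(H_L/K)$ be an inertia group above $\fl_r$. Then $\Gal(H_L/K) = X \rtimes I$. Define $\xi : G_K \to \bar R$ by inflating the function $xi \mapsto \varphi(x)$, for $x \in X$ and $i \in I$. Since $p\tau = \tau^2 = 0$ in $\bar R$,
\begin{equation}
\label{cocycle}
\xi(xy) = \xi(x) + \xi(y) + \chi(x)\tau\xi(y) \quad\text{for $x,y \in G_K$}.
\end{equation}
By Lemma \ref{control}, $\xi$ modulo $\tau$ is a homomorphism that factors through $C$. Let $\eta \in \Hom(C,R/\m)$ be the reduction of $\xi$ modulo $\m$. By assumption $\eta \ne 0$. The prime $\fL_i$ of $L$ above $\fl_i$ is fixed by $\sigma$, so $\tau\varphi(\fL_i) = 0$ and $\varphi(\fL_i) \in \m\bar R$. The norm of $\fL_i$ is $\fl_i$, so $\eta(\fl_i) = 0$. Therefore $\eta \in D_\ell \otimes R/\m$.

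For each prime $w$ of $K$ above $S$ fix a Frobenius element $\Fr_w$. If $\fa$ is an ideal supported above $S$, put $\xi(\fa) := \sum_w \ord_w(\fa)\xi(\Fr_w)$. This reduces to $\eta(\fa)$ modulo $\m$. We claim that if $a \ge 1$, $(v) = \fa^{p^a}$, and $v \in V_\ell$, then
\begin{equation}
\label{relation}
p^a\xi(\fa) = \tau B_\ell(\eta,v) \quad\text{in $\bar R$}.
\end{equation}

To prove this, let $\psi : \bar R \to \Qp/\Zp$ be any additive homomorphism, and define $g := \psi\circ\xi$ and $c := \psi\circ(\tau\xi)$. Then $c \in D_\ell$, and \eqref{cocycle} says that $dg = -\chi \cup c$. Let $\hat v : G_{K,S} \to \Zp(1)$ be a Kummer cocycle of $v$, and use its reduction modulo $p$ in \eqref{Fdef}. Both $g \cup \hat v$ and $\chi \cup F_{c,v}$ have coboundary $-\chi \cup c \cup v$, so
$$
\omega := g \cup \hat v - \chi \cup F_{c,v}
$$
is a $2$-cocycle on $G_K$ with values in $\bmu_{p^\infty}$. We compute its local invariants.

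{\em Case 1: $w$ is finite and lies above neither $S$ nor $\ell$.} All of the cochains are unramified at $w$, so $\inv_w\omega = 0$.

{\em Case 2: $w$ is infinite.} Both $g$ and $\chi$ vanish at $w$, so $\inv_w\omega = 0$.

{\em Case 3: $w$ lies above $S$.} On the decomposition group $\chi$ vanishes and $g$ is an unramified character. Hence $\inv_w\omega = \ord_w(v)g(\Fr_w)$.

{\em Case 4: $w = \fl_i$.} On the decomposition group $c$ vanishes, so $g$ is a character there and
$$
\inv_w\omega = g(\rec_w v) - \inv_w(\chi \cup F_{c,v}).
$$
The first term is zero. Indeed, if $i = r$ we use a decomposition group with inertia group $I$; then $g$ is unramified and $v$ is a unit. If $r = 2$ and $i = 1$, then $\xi$ maps inertia into $\tau\bar R$, which is killed by $p$, and $v$ is the $p$-th power of a local unit.

The invariants sum to zero, so
$$
\psi(p^a\xi(\fa)) = B_\ell(c,v) = \psi(\tau B_\ell(\eta,v)).
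$$
Since $\psi$ is arbitrary, \eqref{relation} follows.

Now let $s \ge 1$ be the least integer with $p^s \in \tau R$. If $s > 1$, then \eqref{relation} with $a = s-1$ shows that $\xi(\fa)$ is not a unit. By Lemma \ref{ispair} it follows that $\eta$ vanishes on $C[p^{s-1}]$. Thus in all cases $\eta \in D_\ell^s \otimes R/\m$. Every class in $V_\ell^s$ has a representative $v$ with $(v) = \fa^{p^s}$ and $\fa$ supported above $S$. If $\lambda$ is the residue class of $p^s/\tau$, then \eqref{relation} with $a = s$ gives
$$
B_\ell(\eta,v) = \lambda\pair{\eta}{v}_s \quad\text{for every $v \in V_\ell^s$}.
$$
So $\eta$ is a null vector, which is a contradiction.
\end{proof}

\begin{thm}
\label{bounded}
There is a constant $b$ such that $|\Cl_p(Kk)| \le b$ for every prepared prime $\ell$ with $B_\ell$ separating, and every real subfield $k \subset \Q(\bmu_\ell)$ of $p$-power degree.
\end{thm}

\begin{proof}
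Otherwise there is a sequence of such class groups $X_j$ with $|X_j| \to \infty$. Let $\fM$ be the maximal ideal of $\Lambda$, and let $h := \dim C/pC$. By Lemma \ref{control} we can write each $X_j$ as a quotient of $\Lambda^h$. After passing to a diagonal subsequence, we may assume that for every $i$ the quotient $X_j/\fM^iX_j$ of the finite module $(\Lambda/\fM^i)^h$ is independent of $j$ for $j$ large. The inverse limit of these quotients is a finitely generated $\Lambda$-module $X_\infty$ such that, for each $i$,
\begin{equation}
\label{limit}
X_\infty/\fM^iX_\infty \cong X_j/\fM^iX_j \quad\text{for all large $j$}.
\end{equation}

If $X_\infty$ were finite, then for some fixed $i$ and all large $j$ we would have $\fM^iX_j = \fM^{i+1}X_j$. Nakayama's Lemma would give $\fM^iX_j = 0$, and the $X_j$ would be bounded. Hence $X_\infty$ is infinite, and its support contains a prime $\mathfrak{p}$ with $\dim\Lambda/\mathfrak{p} = 1$. On the other hand $X_\infty/TX_\infty$ has order at most $|C|$, by \eqref{limit} and Lemma \ref{control}, so $T \notin \mathfrak{p}$.

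Let $R$ be the normalization of $\Lambda/\mathfrak{p}$, a discrete valuation ring finite over $\Lambda$, and let $\tau \ne 0$ be the image of $T$. The finitely generated $R$-module $X_\infty \otimes_\Lambda R$ has positive rank, so it surjects onto $R$. We obtain a $\Lambda$-homomorphism $X_\infty \to R/\tau\m$ whose image contains a unit. The target is killed by a power of $\fM$, so by \eqref{limit} there is such a homomorphism on some $X_j$. This contradicts Proposition \ref{noquot}.
\end{proof}

\section{Computing and varying the form}
\label{compute}

Fix $p \in \cP$, and let $\Omega := G_\Q/G_K$, a set with $n$ elements. If $F$ is a cochain on $G_K$ with values in $\Fp$ or $\bmu_p$, and $\iota \in G_\Q$, define a cochain on $\iota G_K\iota^{-1}$ by $F^\iota(x) := \iota F(\iota^{-1}x\iota)$. Fix a choice of $F_{c,v}$ for every $c \in \Ch$ and $v \in \Sigma$.

Suppose $\gamma \in G_{\Q(\bmu_p)}$ has $r$ cycles on $\Omega$, with representatives $\iota_1,\ldots,\iota_r \in G_\Q$ and lengths $f_1,\ldots,f_r$. Define
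$$
\Phi_\gamma(c,v) := \sum_{i=1}^r F_{c,v}^{\iota_i}(\gamma^{f_i}) \in \bmu_p.
$$
We use the same representatives for all $\gamma$ inducing a given permutation, so $\Phi_\gamma$ is a locally constant function of $\gamma$.

\begin{lem}
\label{frob}
Suppose $\ell$ is prepared and $\gamma \in G_\Q$ is a Frobenius element at $\ell$. Then there is an isomorphism $\theta : \bmu_p \to \Fp$ such that $B_\ell = \theta\circ\Phi_\gamma$ on $D_\ell \times V_\ell$.
\end{lem}

\begin{proof}
Embed $\bar\Q$ in $\bar\Q_\ell$ so that $\gamma$ is a Frobenius element of $G_{\Q_\ell}$. For $y \in \Z_\ell^\times$, the value $\chi(\rec_\ell\, y)$ depends only on the element of $\bmu_p$ congruent to $y^{(\ell-1)/p}$. This defines $\theta$.

The primes above $\ell$ correspond to the cycles of $\gamma$. Conjugation by $\iota_i$ identifies the completion at the $i$-th prime with the unramified extension of $\Q_\ell$ of degree $f_i$. Over that field $F_{c,v}^{\iota_i}$ is the Kummer cocycle of a unit $y$ with
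$$
y^{(\ell^{f_i}-1)/p} \equiv F_{c,v}^{\iota_i}(\gamma^{f_i}) \pmod{\ell}.
$$
The corresponding invariant is $\chi(\rec_\ell\, Ny)$, where $Ny \in \Z_\ell^\times$ is the norm of $y$. Since $(Ny)^{(\ell-1)/p} \equiv y^{(\ell^{f_i}-1)/p}$, this invariant is $\theta(F_{c,v}^{\iota_i}(\gamma^{f_i}))$.
\end{proof}

Fix a positive integer $m$ divisible by $4$ and by every prime in $\cP$, and put $\cG := G_{\Kt(\bmu_m)}$. Let $M := \Fp^\Omega$ be the permutation module, with its standard dot product. Let $M_0 \subset M$ be the submodule of vectors with sum zero, $\bar M$ the quotient of $M$ by the constant vectors, and $H$ the image of $M_0$ in $\bar M$. The dot product induces a perfect pairing on $H$. The $S_n$-module $H$ is nontrivial and absolutely irreducible; it is the module attached to the partition $(n-1,1)$ in \cite{Jam} \S11.

For $c \in \Ch$ and $v \in \Sigma$ define $G_\Q$-equivariant homomorphisms
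$$
\tilde c : \cG \to M, \quad x \mapsto (c^\iota(x))_{\iota\in\Omega}, \qquad
\tilde v : \cG \to M(1), \quad x \mapsto (v^\iota(x))_{\iota\in\Omega}.
$$
These are the restrictions to $\cG$ of the classes that correspond to $c$ and $v$ under Shapiro's Lemma. The corestriction of $c$ to $\Q$ is unramified, hence zero. The norm of $v$ is a $p$-th power up to sign, hence a $p$-th power in $\Q(\bmu_m)$. Thus $\tilde c$ and $\tilde v$ take values in $M_0$ and $M_0(1)$, and they induce maps to $H$ and $H(1)$.

\begin{lem}
\label{comm}
If $x,y \in \cG$ and $z := xyx^{-1}y^{-1}$, then
$$
\Phi_{z\gamma}(c,v) - \Phi_\gamma(c,v) = \tilde c(y)\cdot\tilde v(x) - \tilde c(x)\cdot\tilde v(y).
$$
\end{lem}

\begin{proof}
Write $F := F_{c,v}$. By \eqref{Fdef}, for $g \in \cG$ and $g' \in \iota G_K\iota^{-1}$,
$$
F^\iota(gg') = F^\iota(g) + F^\iota(g') - c^\iota(g)v^\iota(g').
$$
The last term is zero if $g$ is a conjugate of $z$. Applying this to $xy = z\cdot yx$ gives
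$$
F^\iota(z) = c^\iota(y)v^\iota(x) - c^\iota(x)v^\iota(y).
$$
Applying it to $(z\gamma)^f = z\cdot\gamma z\gamma^{-1}\cdots\gamma^{f-1}z\gamma^{1-f}\cdot\gamma^f$, and using that $\gamma$ fixes $\bmu_p$, gives
$$
F^{\iota_i}((z\gamma)^{f_i}) = F^{\iota_i}(\gamma^{f_i}) + \sum_{j=0}^{f_i-1}F^{\gamma^{-j}\iota_i}(z).
$$
The elements $\gamma^{-j}\iota_i$ represent each point of $\Omega$ once, so summing over $i$ proves the lemma.
\end{proof}

\begin{prop}
\label{indep}
If $p$ is odd, the map
$$
\cG \too \Hom(\Ch,H) \oplus \Hom(\Sigma,H(1))
$$
given by the $\tilde c$ and $\tilde v$ is surjective. If $p = 2$, the map $\cG \to \Hom(\Sigma,H)$ is surjective.
\end{prop}

\begin{proof}
Let $\Gamma := G_\Q/\cG$. We first show that
\begin{equation}
\label{vanish}
H^1(\Gamma,\bar M) = H^1(\Gamma,\bar M(1)) = 0.
\end{equation}
The restriction map $H^i(S_n,\Fp) \to H^i(S_{n-1},\Fp)$ is bijective for $i = 0,1$, because $n \ge 3$. It is injective for $i = 2$: for odd $p$ the source is zero, for $p = 2$ and $n = 3$ the index is odd, and for $n \ge 5$ this is a case of Nakaoka's stability theorem \cite{N}. The cohomology sequence of $0 \to \Fp \to M \to \bar M \to 0$ and Shapiro's Lemma now give $H^0(S_n,\bar M) = H^1(S_n,\bar M) = 0$.

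The kernel $\Gamma_0$ of $\Gamma \to S_n$ is central in $\Gamma$. By the inflation-restriction sequence, $H^1(\Gamma,\bar M)$ therefore injects into $\Hom(\Gamma_0,\bar M^{S_n}) = 0$. This proves \eqref{vanish} when $p = 2$. If $p$ is odd, then $\bmu_p \not\subset \Kt$, so some element of $\Gamma_0$ acts on $\bar M(1)$ by a scalar different from $1$. This kills $H^1(\Gamma,\bar M(1))$, and also shows that $H \not\cong H(1)$.

Suppose $\tilde c$ induces the zero map to $H$. By \eqref{vanish}, the image of $c \in H^1(\Q,M)$ in $H^1(\Q,\bar M)$ is zero. So $c$ is restricted from $H^1(\Q,\Fp)$, and $c = 0$ by Lemma \ref{nogenus}. In the same way, if $v \in \Sigma$ and $\tilde v$ induces the zero map to $H(1)$, then $v = 0$.

Finally, the image of $\cG$ is a $G_\Q$-submodule of the semisimple module in the statement. If it were a proper submodule, it would be killed by a nonzero $G_\Q$-homomorphism to $H$ or to $H(1)$. By Schur's Lemma such a homomorphism is evaluation at a nonzero $c$ or $v$, which we have just excluded.
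\end{proof}

\begin{prop}
\label{exist}
A positive proportion of primes $\ell$ satisfy the following: $\ell \equiv 1 \pmod m$, $\ell$ is prepared, and $B_\ell$ is separating for every $p \in \cP$.
\end{prop}

\begin{proof}
Let $J$ be the field generated by $\bmu_m$ and the $p$-th roots of $q$, for all $q \in S$ and $p \in \cP$. Let $\cG' := G_{\Kt J}$. Then $\cG/\cG'$ is abelian, and its composition factors as a $G_\Q$-module are among the $\bmu_p$ with $p \in \cP$.

The image of $G_J$ in $S_n$ contains $A_n$. To see this, note that $G_{\Q(\bmu_m)}$ has image containing $A_n$, and $J/\Q(\bmu_m)$ is abelian. So a failure would give a nontrivial abelian quotient of $A_n$ with composition factors of the form $\bmu_p$, $p \in \cP$. This forces $n \le 4$ and $p = 3$, with $G_\Q$ acting on $\bmu_3$ by the sign character of $S_n$, contrary to Definition \ref{adm}(b).

We can therefore choose $\gamma_0 \in G_J$ acting on $\Omega$ as an $n$-cycle if $n$ is odd, and as an $(n-1)$-cycle fixing the coset $G_K$ if $n$ is even. The Kummer character of $u_p$ is nonzero on $\cG'$. Otherwise all its conjugates would vanish on $\cG'$, and Proposition \ref{indep} would make $H(1)$ a quotient of $\cG/\cG'$, whereas $H(1) \not\cong \bmu_p$. Hence these characters together map $\cG'$ onto $\prod_{p \in \cP}\bmu_p$. When $n$ is even, we multiply $\gamma_0$ by an element of $\cG'$ so that $u_p(\gamma_0) \ne 0$ for every $p \in \cP$.

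Let $z$ be any finite product of commutators of elements of $\cG$. Then $z \in \cG'$, and $z$ is killed by every $c \in \Ch$ and $v \in \Sigma$. By the Chebotarev density theorem, a positive proportion of primes $\ell$ have a Frobenius element in any given neighborhood of $z\gamma_0$. If the neighborhood is small enough, these $\ell$ are prepared and congruent to $1$ modulo $m$, and for each $p$ the filtered pair $(D_\ell,V_\ell)$ is a fixed pair $(D,V)$, independent of $\ell$ and $z$. Explicitly, $(D,V) = (\Ch,\Sigma)$ if $r = 1$, while if $r = 2$ the two spaces are cut out by $c(\gamma_0) = 0$ and $v(\gamma_0) = 0$. (Here we use that $\fl_1\cdots\fl_r$ is principal.) By Lemma \ref{frob}, once we identify $\bmu_p$ with $\Fp$, the form $B_\ell$ is a nonzero multiple of $\Phi_{z\gamma_0}|_{D \times V}$. In particular, taking $z = 1$, Lemma \ref{symm} shows that $\Phi_{\gamma_0}$ is bilinear on $D \times V$, and symmetric on $D \cap V$ if $p = 2$.

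It remains to choose $z$ so that $\Phi_{z\gamma_0}$ is separating for every $p$. We may treat one $p$ at a time. Indeed, in Lemma \ref{comm} we can replace $x$ by $x^j$, where $j \equiv 1 \pmod p$ and $j$ is divisible by the other primes in $\cP$. This preserves the change in $\Phi$ at $p$, and makes the change at the other primes zero. Choose $h,h' \in H$ with $h \cdot h' = 1$.

{\em Case 1: $p$ is odd.} Let $\alpha$ and $\beta$ be linear forms on $\Ch$ and $\Sigma$. By Proposition \ref{indep} there are $x,y \in \cG$ such that, modulo constant vectors,
$$
\tilde c(y) = \alpha(c)h, \qquad \tilde c(x) = 0, \qquad \tilde v(x) = \beta(v)h'
$$
for all $c$ and $v$. By Lemma \ref{comm} their commutator adds $\alpha(c)\beta(v)$ to $\Phi$. So every bilinear form on $D \times V$ is of the form $\Phi_{z\gamma_0}$, and we conclude by Lemma \ref{ispair} and Proposition \ref{linalg}(i).

{\em Case 2: $p = 2$.} Let $\alpha$ and $\beta$ be linear forms on $\Sigma$. Choose $x,y \in \cG$ with $\tilde v(y) = \alpha(v)h$ and $\tilde v(x) = \beta(v)h'$ in $H$, for all $v \in \Sigma$. Their commutator adds $\alpha(c)\beta(v) - \beta(c)\alpha(v)$ to $\Phi$. These forms span the alternating forms on $\Sigma$. Every form on $D \times V$ that is alternating on $D \cap V$ extends to an alternating form on $\Sigma$, as one sees by choosing complements to $D \cap V$ in $D$ and in $V$. We conclude by Lemma \ref{ispair} and Proposition \ref{linalg}(ii), with $B_0 = \Phi_{\gamma_0}$.
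\end{proof}

\section{The main theorems}
\label{mainsec}

Recall that $K$ has degree $n \ge 3$ and Galois group $S_n$, and that $\cP$ is a finite set of primes that are admissible in the sense of Definition \ref{adm}.

\begin{thm}
\label{main1}
There is an integer $b$ with the following property. For every $m \ge 1$, a positive proportion of primes $\ell$ satisfy $\ell \equiv 1 \pmod m$ and
$$
|\Cl_p(Kk)| \le b
$$
for every $p \in \cP$ and every real subfield $k \subset \Q(\bmu_\ell)$ of $p$-power degree.
\end{thm}

\begin{proof}
We may assume that $m$ is divisible by $4$ and by the primes in $\cP$. Now combine Proposition \ref{exist} with Theorem \ref{bounded}, whose constant does not depend on $m$.
\end{proof}

\begin{thm}
\label{main2}
For a positive proportion of primes $\ell$, the following hold for every $p \in \cP$.
\begin{enumerate}
\item[(i)] $\Cl_p(K)$ capitulates in $K(\bmu_\ell)$.
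\item[(ii)] Two consecutive layers of the $p$-part of $K(\bmu_\ell)/K$ have the same $p$-class number.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b$ be as in Theorem \ref{main1}, and choose $t$ with $2^t > b\cdot b!$. Apply that theorem with $m$ divisible by $2p^t$ for every $p \in \cP$. For one of the resulting primes $\ell$ (unramified in $K$), let $k \subset \Q(\bmu_\ell)$ be the real subfield of degree $p^t$, and put $L := Kk$ and $X := \Cl_p(L)$.

Since $|X| \le b$, the subgroup of $\Gal(L/K)$ acting trivially on $X$ has order at least $p^t/b! > b$. This order is a power of $p$, so it kills $X$. Hence $\sum_{\delta\in\Gal(L/K)}\delta$ kills $X$. This operator is the norm $X \to \Cl_p(K)$ followed by extension of ideals, and the norm is surjective because $L/K$ is totally ramified. This proves (i).

By the same surjectivity, the $p$-class numbers of the $t+1$ layers of $L/K$ form a nondecreasing sequence of powers of $p$. They are at most $b < p^t$, so two consecutive ones are equal. This proves (ii).
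\end{proof}

\section{Special cases}
\label{special}

\subsection{Totally real fields}

\begin{proof}[Proof of Theorem \ref{thma}]
By Theorem \ref{main2} it is enough to check that $p$ is admissible. If $p \nmid n$, then Definition \ref{adm}(a) follows from the formula $\sum e_if_i = n$, and if $p \mid n$ it is assumed. We have $\rho = n-1 \ge r+1$, and $\Kt$ is totally real, so (b) holds. Finally, if $p = 2$ then either $n$ is odd or we have assumed $n \ne 4$, so (c) holds.
\end{proof}

\subsection{Squarefree discriminants}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $d$ be the discriminant of $K$. Since $d$ is squarefree, above each ramified rational prime there is exactly one ramified prime of $K$, and it is tame, of ramification index $2$ and degree one. Thus the nontrivial inertia groups in $\Gal(\Kt/\Q)$ are generated by transpositions. The inertia groups generate $\Gal(\Kt/\Q)$, and a transitive group generated by transpositions is $S_n$.

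We claim that every $p$ is admissible. Since $n \ge 3$, every rational prime has an unramified prime of $K$ above it, which gives Definition \ref{adm}(a). The maximal abelian subfield of $\Kt$ is $\Q(\sqrt d)$, and $d \ne -3$ by Minkowski's bound, so $\bmu_p \not\subset \Kt$ for odd $p$. If $n \ge 7$ then $\rho \ge 3 \ge r+1$, and if $K$ is totally real then $\rho = n-1 \ge r+1$. Since $n \ne 4$, the claim follows.

Now apply Theorem \ref{main2}(i), with $\cP$ the set of primes dividing the class number of $K$.
\end{proof}

\appendix

\section{Constructing separating forms}
\label{app}

Here we prove Proposition \ref{linalg}. The two parts can be treated together. In case (i), view $D$ and $V$ inside $D \oplus V$ and take $B_0 = 0$. In both cases put $Y := D \cap V$ and $q(y) := B_0(y,y)$ for $y \in Y$. In case (i) we have $Y = 0$. In case (ii), $q$ is linear, because $p = 2$ and $B_0$ is symmetric on $Y$. Call a bilinear form $B$ on $D \times V$ {\em allowed} if $B(y,y) = q(y)$ for every $y \in Y$. We must find an allowed separating form.

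We will fix the values of $B$ on $D \times W$ for larger and larger subspaces $W \subset V$. The following lemma says how much freedom remains at each step.

\begin{lem}
\label{extend}
Suppose $B$ is allowed, $W$ and $A$ are subspaces of $V$ with $W \cap A = 0$, and $U := \{u \in D : B(u,W) = 0\}$ satisfies $U \cap W = 0$. Put $P := U \cap (W \oplus A)$, and write $y \mapsto \bar y$ for the projection $P \to A$, which is injective. Suppose $\beta : U \to \Hom(A,\Fp)$ is linear and
$$
\beta(y)(\bar y) = q(y) \quad\text{for every $y \in P$}.
$$
Then there is an allowed form $B'$ that agrees with $B$ on $D \times W$ and with $\beta$ on $U \times A$.
\end{lem}

\begin{proof}
The requirements prescribe $B'-B$ as a linear form $\delta$ on
$$
E := (D \otimes W) \oplus (U \otimes A) \subset D \otimes V.
$$
We need an extension of $\delta$ that kills the span $E'$ of the tensors $y \otimes y$ with $y \in Y$. It exists if $\delta$ kills $E \cap E'$. Note that $E'$ is the space of symmetric tensors in $Y \otimes Y$.

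Let $t \in E \cap E'$. By symmetry $t \in Y' \otimes Y'$, where $Y' := D \cap (W \oplus A)$. Write $Y' = (D \cap W) \oplus P \oplus Y''$. The image of $t$ in $(D/U) \otimes ((W \oplus A)/W)$ is zero, so the components of $t$ in
$$
((D \cap W) \oplus Y'') \otimes (P \oplus Y'')
$$
vanish. By symmetry so do their transposes. Therefore $t$ is a linear combination of tensors $y \otimes y$ with $y \in D \cap W$ or $y \in P$. In the first case $\delta(y \otimes y) = 0$ by definition. In the second, $B(y,W) = 0$, so $\delta(y \otimes y) = \beta(y)(\bar y) - B(y,y) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linalg}]
For a nonzero subspace $U \subset D$, let $s(U)$ be the largest $s$ with $U \cap D^s \ne 0$. Consider pairs $(B,W)$, with $B$ allowed and $W \subset V$, for which $U := \{u \in D : B(u,W) = 0\}$ has the following properties:
\begin{enumerate}
\item[(a)] every null vector of every form agreeing with $B$ on $D \times W$ lies in $U \otimes \bar\F_p$,
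\item[(b)] if $U \ne 0$, the map $W \to \Hom(D^{s(U)},\Fp)$ induced by $B$ is injective,
\item[(c)] $U \cap W = 0$.
\end{enumerate}
One such pair is $(B_0,0)$. If $U = 0$, then $B$ is separating by (a). So it is enough to show that if $U \ne 0$, there is another such pair with smaller $U$.

Let $s := s(U)$ and $U^s := U \cap D^s$, and define
$$
A_0 := \{v \in V^s : \pair{U^s}{v}_s = 0\}.
$$
Suppose $B'$ agrees with $B$ on $D \times W$, and $\eta$ is a null vector of $B'$ of level $j$. By (a) we have $j \le s$. Then $\pair{\eta}{A_0}_j = 0$, by the definition of $A_0$ if $j = s$, and because $A_0 \subset V^{j+1}$ if $j < s$. Hence
\begin{equation}
\label{kill}
B'(\eta,A_0) = 0.
\end{equation}

By \eqref{excess} and (b),
$$
\dim A_0 \ge \dim V^s - \dim U^s \ge e + \dim D^s - \dim U^s = e + \dim W.
$$
So we can choose $A \subset A_0$ with $A \cap W = 0$, of dimension $1$ in case (i) and $2$ in case (ii). Let $P$ be as in Lemma \ref{extend}. If $P \to A$ is not surjective, replace $A$ by a line outside the image; then $P$ becomes zero. Thus we may assume that either
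$$
\text{$\dim A = 1$ and $P = 0$}, \qquad\text{or}\qquad \text{$p = 2$ and $\dim A = \dim P = 2$}.
$$

In the second case, take a basis $y_1,y_2$ of $P$ and put $q_i := q(y_i)$. Using the basis $\bar y_1,\bar y_2$ of $A$, define $\beta : P \to \Hom(A,\F_2)$ by the symmetric matrix
$$
\begin{pmatrix} q_1 & 1+q_1q_2 \\ 1+q_1q_2 & q_2 \end{pmatrix},
$$
which has determinant $1$. Since $q$ is linear, $\beta(y)(\bar y) = q(y)$ for every $y \in P$. In the first case $\beta$ is the zero map on $P = 0$. In both cases $\beta$ is injective on $P$.

Refine the filtration $\{U \cap D^j\}$ of $U$ to a complete flag, and let $Q$ be the member of dimension $\dim A$. Extend $\beta|_{P \cap Q}$ to an isomorphism $Q \to \Hom(A,\Fp)$. This defines $\beta$ on $P+Q$, and we extend it arbitrarily to $U$. Let $B'$ be given by Lemma \ref{extend}, and put $W' := W \oplus A$. The subspace attached to $(B',W')$ is $U' = \ker\beta$, which is smaller than $U$.

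Property (a) for $(B',W')$ follows from \eqref{kill}. Property (c) holds because $U' \cap W' = P \cap \ker\beta = 0$. For (b), suppose $U' \ne 0$ and let $s' := s(U') \le s$. Since $U' \cap Q = 0$, the member $U \cap D^{s'}$ of our flag is not contained in $Q$, so it contains $Q$. Suppose $w+a \in W \oplus A$ pairs trivially with $D^{s'}$ under $B'$. Pairing with $Q$ shows that $a = 0$, and then pairing with $D^s$ shows that $w = 0$. This proves (b), and completes the proof.
\end{proof}

\begin{rem}
Proposition \ref{linalg}(ii) is false for $e = 1$. Take $V$ with basis $y,v$, and let $D = V^2 = V^3 = \cdots = \F_2y$, $D^2 = 0$, $\pair{y}{v}_1 = 1$, and $B_0 = 0$. Then $y$ is a null vector of every allowed form. This is why Definition \ref{adm} asks for an additional unit when $p = 2$.
\end{rem}

\end{document}
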